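\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=2.5cm,vmargin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{remarks}{Remarks}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb D}
\newcommand{\Z}{\mathbb Z}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{The Erd\H{o}s--R\'enyi bound for zeros of successive derivatives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be holomorphic in the unit disc and not a polynomial, and let $N_k(f,r)$ count the zeros of $f^{(k)}$ in $|z|\le r$. In 1956, Erd\H{o}s and R\'enyi proved that $\liminf_{k\to\infty}N_k(f,r)/k\le K(r)$ for an explicit function $K(r)$, and left open whether this is best possible. We show that $K(r)$ is not best possible for any $r$, but that it is correct up to an absolute constant. In particular, the optimal bound has order $\frac{1}{1-r}\log\frac{1}{1-r}$ as $r\to1$, and the logarithm cannot be removed even for bounded functions.
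\end{abstract}

\keywords{Successive derivatives, zeros of analytic functions, Whittaker constant}
\thanks{2020 Mathematics Subject Classification: 30C15, 30E05, 30D15}

\maketitle

\section{Introduction and Statement of Results}

Let $\mathcal A$ be the set of holomorphic functions on the unit disc $\D$ which are not polynomials. For $f\in\mathcal A$ and $0<r<1$, let $N_k(f,r)$ be the number of zeros of $f^{(k)}$ in $|z|\le r$, counted with multiplicity. The series $\sum z^{n!}$ shows that $N_k(f,r)/k$ can be unbounded. To measure how many zeros \emph{all} high derivatives can have, define
\begin{equation}\label{kappa}
\kappa(r):=\sup_{f\in\mathcal A}\ \liminf_{k\to\infty}\frac{N_k(f,r)}{k}.
\end{equation}

Extending results of P\'olya \cite{Polya43} and Evgrafov, Erd\H{o}s and R\'enyi \cite[Theorem 1]{ER1} proved that $\kappa(r)\le K(r)$, where $K=K(r)$ is the positive solution of
\begin{equation}\label{K}
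r=\frac{K}{(1+K)^{1+1/K}}.
\end{equation}
We have $K(r)\sim er$ as $r\to0$, and
\begin{equation}\label{Kasym}
K(r)\sim\frac{1}{1-r}\log\frac{1}{1-r}\qquad\text{as } r\to1.
\end{equation}
See \cite{ER2,Combes,Reddy} for related work. Erd\H{o}s and R\'enyi left open whether their bound is best possible. We know of no later improvement, and of no example matching \eqref{Kasym}.

Regular examples do not account for the logarithm. If $f$ is rational with set of poles $P$, then P\'olya's work \cite{Polya22} shows that $k^{-1}\log|f^{(k)}(z)/k!|$ tends to $-\log\dist(z,P)$ almost everywhere. The gradient of this limit has length at most $1/(1-|z|)$, so such a function contributes at most $r/(1-r)$ to \eqref{kappa}. Our main result shows that the logarithm is nevertheless necessary.

\begin{theorem}\label{Thm1}
There are absolute constants $c>0$ and $r_0<1$ with the following property. For each $r\in(r_0,1)$, there is a function $f\in\mathcal A$, continuous on $\overline{\D}$, such that
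\[
N_k(f,r)\ge \frac{ck}{1-r}\log\frac{1}{1-r}\qquad\text{for all } k\ge100.
\]
\end{theorem}

Our second result shows that the Erd\H{o}s--R\'enyi bound can always be lowered.

\begin{theorem}\label{Thm2}
If $0<r<1$, then $\kappa(r)<K(r)$.
\end{theorem}

The $k$-th derivative of $1/(1-z^2)$ vanishes at $z=i\tan\theta$ whenever $e^{2i(k+1)\theta}=(-1)^{k+1}$. Hence $\kappa(r)\ge\frac{2}{\pi}\arctan r\ge r/2$. Since $K(r)/r$ is bounded on $(0,r_0]$, the two theorems determine the order of $\kappa(r)$ on the whole interval.

\begin{corollary}\label{Cor}
There is an absolute constant $c'>0$ such that $c'K(r)\le\kappa(r)<K(r)$ for all $0<r<1$. In particular,
\[
\kappa(r)\asymp\frac{r}{1-r}\log\frac{e}{1-r}.
\]
\end{corollary}

There is a companion problem for entire functions. Let $W_p$ be the infimum of the exponential types of those transcendental entire $f$ for which every $f^{(k)}$, $k\ge0$, has at least $p$ zeros in $\overline{\D}$. Thus $W_1$ is the Whittaker constant; see Macintyre \cite{Macintyre} for classical bounds and Trung \cite{Trung} for its recent determination. Jensen's formula gives $W_p\ge p/e$ (compare \cite{ER2}). The proof of Theorem \ref{Thm2} shows that this is not asymptotically sharp.

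\begin{theorem}\label{Thm3}
We have $\liminf_{p\to\infty}W_p/p>1/e$.
\end{theorem}

\begin{remarks}~
\begin{enumerate}
\item The zeros which we produce in Theorem \ref{Thm1} all lie in a finite subset of the circle $|z|=r$ that does not depend on $k$.
\item We do not determine the exact value of $\kappa(r)$, or whether $\kappa(r)/K(r)$ has a limit as $r\to1$. The constants in Theorem \ref{Thm1} are effective. Theorems \ref{Thm2} and \ref{Thm3} are proved by compactness, and we obtain no numerical value for the gaps.
\end{enumerate}
\end{remarks}

Section \ref{sec2} deduces Theorem \ref{Thm1} from two auxiliary results, Theorems \ref{Nodes} and \ref{Products}. Their proofs occupy Sections \ref{sec3} and \ref{sec4}. Section \ref{sec5}, which is independent of the others, contains the proofs of Theorems \ref{Thm2} and \ref{Thm3}.

\section{Proof of Theorem \ref{Thm1}}\label{sec2}

Put $\delta:=1-r$. We build $f$ by successive corrections, using Hermite's interpolation formula with Blaschke-type products (see \cite{Walsh}). A correction makes the function agree, to very high order, with its own Taylor polynomial of degree $k-1$ at each of a family of nodes of spacing $y$. The data to be interpolated then have size about $y^k$, while creating $Mk/\delta$ zeros of $f^{(k)}$ costs a factor $e^{O(Mk)}$. If $y$ is a fixed power of $\delta$, this permits $M\asymp\log(1/\delta)$.

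One family supplies enough zeros only while $k$ changes by a bounded factor. After a correction, however, its arc cannot be used again until $k$ has grown by a power of $1/\delta$. We therefore treat about $\log(1/\delta)$ families on one arc simultaneously, assigning the coarser families to the higher derivatives. It then suffices to cycle through a bounded number of arcs.

\subsection{Notation and auxiliary results}

Let $J$ be the integer with $2^{25J}\le1/\delta<2^{25J+25}$. In Sections \ref{sec2}--\ref{sec4}, implied constants are absolute, and $r$ is so close to $1$ that $J$ exceeds a suitable absolute constant. Define $y_j:=32^{j-2J}$ for $0\le j<J$. Then
\begin{equation}\label{sizes}
2^{-26J}\le\delta\le2^{-25J},\qquad 2^{-10J}\le y_j\le2^{-5J}.
\end{equation}
The first auxiliary result provides the families of nodes.

\begin{theorem}\label{Nodes}
There are pairwise disjoint sets $X_j\subset y_j\Z\cap[0,\frac1{32})$, $0\le j<J$, with the following properties.
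\begin{enumerate}
\item We have $1/(64y_j)\le|X_j|\le1/(32y_j)$.
\item If $0\le h<J$ and $x\in X_h$, then
\[
\sum_{j=0}^{J-1}\ \sum_{x'\in X_j\setminus\{x\}}4^{j-h}\frac{y_hy_j}{(x-x')^2}\le84.
\]
\end{enumerate}
\end{theorem}

The construction proceeds in stages $\nu=0,1,2,\ldots$. The nodes of stage $\nu$ are
\[
A_{\nu,j}:=\big\{re^{i(2\pi\nu/40+x)}\colon x\in X_j\big\},\qquad A_\nu:=\bigcup_{j=0}^{J-1}A_{\nu,j}.
\]
These sets depend only on $\nu$ modulo $40$. Since $\frac{2\pi}{40}-\frac1{32}>\frac18$, the angular distance between $A_\mu$ and $A_\nu$ exceeds $\frac18$ when $\mu\not\equiv\nu\pmod{40}$.

Let $M\in[1,J]$ be a parameter, and let $n_\nu:=100\cdot4^{\nu J}$. For $a\in A_{\nu,j}$, define
\begin{equation}\label{orders}
y(a):=y_j,\qquad k_\nu(a):=4^jn_\nu,\qquad m_\nu(a):=\Big\lceil\frac{Mk_\nu(a)y(a)}{\delta}\Big\rceil.
\end{equation}
Our aim is to find $f\in\mathcal A$ such that, for every $\nu\ge0$,
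\begin{equation}\label{goal}
f^{(\ell)}(a)=0\qquad\text{whenever } a\in A_\nu \text{ and } k_\nu(a)\le\ell<m_\nu(a).
\end{equation}
The total multiplicity used before stage $\nu$ is $S_\nu:=\sum_{0\le\mu<\nu}\sum_{a\in A_\mu}m_\mu(a)$, where $S_\nu=0$ for $\nu\le0$.

\begin{lemma}\label{count}
If $\nu\ge0$ and $a\in A_\nu$, then $|A_\nu|\le1/\delta$ and $8k_\nu(a)\le m_\nu(a)\le2Mk_\nu(a)y(a)/\delta$. Moreover,
\[
S_{\nu-39}\le M\delta^2n_\nu,\qquad S_\nu\le\frac{Mn_\nu}{\delta},\qquad S_{\nu+1}\le\frac{n_\nu}{\delta^2}.
\]
\end{lemma}

\begin{proof}
The first assertions follow from \eqref{sizes} and Theorem \ref{Nodes}(1). They give
\[
S_\nu\le\frac{M}{16\delta}\sum_{0\le\mu<\nu}\sum_{j=0}^{J-1}4^jn_\mu\le\frac{Mn_\nu}{\delta}.
\]
The other two bounds follow from this one, because $4^{-39J}\le\delta^3$ and $M4^J\le1/\delta$.
\end{proof}

For a node $a$, define
\[
B_a(z):=\frac{z-a}{1-\bar az},\qquad E_a(z):=B_a(z)\Big(1-\exp\Big(-\frac{1-\bar az}{\delta^2}\Big)\Big).
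\]
The function $E_a$ is entire, and its only zero in $\overline{\D}$ is a simple zero at $a$. We set
\begin{equation}\label{Omega}
\Omega_\nu(z):=\prod_{\mu=\max\{0,\nu-39\}}^{\nu}\ \prod_{a\in A_\mu}E_a(z)^{m_\mu(a)}.
\end{equation}
The sets $A_\mu$ in this product are pairwise disjoint. Finally, we surround each node by the closed disc
\[
D_a:=\{z\in\D\colon|B_a(z)|\le1-\delta/y(a)\}.
\]

\begin{theorem}\label{Products}
There is an absolute constant $C\ge1$ such that the following hold for all $M\in[1,J]$, all $\nu\ge0$, and all $a\in A_\nu$.
\begin{enumerate}
\item If $|z|\le1$, then $|\Omega_\nu(z)|\le e^{n_\nu}$.
\item The disc $D_a$ lies in $|z-a|\le2y(a)$ and contains no zero of $\Omega_\nu$ other than $a$. If $z\in\partial D_a$, then $|\Omega_\nu(z)|\ge e^{-CMk_\nu(a)}$.
\item If $0\le\mu<\nu$ and $|z-a|\le\frac1{500}$, then $|\Omega_\mu(z)|\le e^{CMn_\nu}$.
\end{enumerate}
\end{theorem}

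\subsection{Proof of Theorem \ref{Thm1}}

Fix $M:=J/(2C)$. We define entire functions $F_\nu$ recursively, starting with $F_0(z):=z^{100}$. Given $F_\nu$ and $a\in A_\nu$, let $T_{\nu,a}$ be the sum of the terms of degree less than $k_\nu(a)$ in the Taylor series of $F_\nu$ at $a$. Let $R_{\nu,a}$ be the principal part of $(F_\nu-T_{\nu,a})/\Omega_\nu$ at $a$, and put
\begin{equation}\label{step}
R_\nu:=\sum_{a\in A_\nu}R_{\nu,a},\qquad F_{\nu+1}:=F_\nu-\Omega_\nu R_\nu.
\end{equation}
The pole of $R_\nu$ at $a$ has order at most $m_\nu(a)$, so $F_{\nu+1}$ is entire. Since $(F_\nu-T_{\nu,a})/\Omega_\nu-R_\nu$ is holomorphic at $a$, we have
\begin{equation}\label{jet}
F_{\nu+1}\equiv T_{\nu,a}\pmod{(z-a)^{m_\nu(a)}}\qquad\text{for } a\in A_\nu.
\end{equation}
The next lemma shows that the corrections are small.

\begin{lemma}\label{small}
If $\nu\ge0$, then $|R_\nu(z)|\le e^{-Jn_\nu}$ for $|z|\ge1$, and $|\Omega_\nu(z)R_\nu(z)|\le e^{-(J-1)n_\nu}$ for $|z|\le1$.
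\end{lemma}

\begin{proof}
The second bound follows from the first by Theorem \ref{Products}(1) and the maximum principle. We prove the first by induction, assuming both bounds at all earlier stages.

Let $a\in A_\nu$ and $k=k_\nu(a)$, so that $k\ge n_\nu$. If $|z-a|\le\frac1{500}$, then the inductive hypothesis and Theorem \ref{Products}(3) give
\[
|F_\nu(z)|\le2^{100}+e^{CMn_\nu}\sum_{0\le\mu<\nu}e^{-(J-1)n_\mu}\le2e^{CMk}.
\]
On $D_a$, we have $500|z-a|\le1000y(a)\le e^{-3J}$ by \eqref{sizes}. Cauchy's estimates therefore yield $|F_\nu-T_{\nu,a}|\le4e^{(CM-3J)k}$ on $D_a$. By Theorem \ref{Products}(2) and the choice of $M$,
\begin{equation}\label{quotient}
\Big|\frac{F_\nu-T_{\nu,a}}{\Omega_\nu}\Big|\le4e^{(2CM-3J)k}\le4e^{-2Jn_\nu}\qquad\text{on }\partial D_a.
\end{equation}
The only possible pole of this quotient in $D_a$ is $a$. Thus, for $|z|\ge1$,
\[
R_{\nu,a}(z)=\frac1{2\pi i}\int_{\partial D_a}\frac{F_\nu(\zeta)-T_{\nu,a}(\zeta)}{\Omega_\nu(\zeta)}\,\frac{d\zeta}{z-\zeta}.
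\]
Put $\varrho=1-\delta/y(a)$. The invariance of the hyperbolic metric under $B_a$ shows that
\[
\frac1{2\pi}\int_{\partial D_a}\frac{|d\zeta|}{|z-\zeta|}\le\frac1{2\pi}\int_{\partial D_a}\frac{2|d\zeta|}{1-|\zeta|^2}=\frac{2\varrho}{1-\varrho^2}\le\frac1\delta.
\]
Summing over the at most $1/\delta$ nodes of $A_\nu$, we obtain $|R_\nu(z)|\le4\delta^{-2}e^{-2Jn_\nu}$ from \eqref{quotient}. This completes the induction, since $4\delta^{-2}\le e^{100J}\le e^{Jn_\nu}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm1}]
By Lemma \ref{small}, the functions $F_\nu$ converge uniformly on $\overline{\D}$ to a function $f$ with $|f(z)-z^{100}|\le\frac12$. In particular, $f^{(100)}(0)\ne0$.

We verify \eqref{goal}. Let $a\in A_\mu$. By \eqref{jet}, we have $F_{\mu+1}^{(\ell)}(a)=0$ for $k_\mu(a)\le\ell<m_\mu(a)$. It suffices to show that each later correction $\Omega_\nu R_\nu$, $\nu>\mu$, vanishes at $a$ to order at least $m_\mu(a)$. Let $\lambda\le\nu$ be the largest integer congruent to $\mu$ modulo $40$. If $\lambda<\nu$, then $R_\nu$ is holomorphic at $a$, and $\Omega_\nu$ vanishes there to order $m_\lambda(a)\ge m_\mu(a)$. If $\lambda=\nu$, then \eqref{jet} shows that $F_\nu-F_{\nu+1}$ vanishes at $a$ to order at least $k_\nu(a)$. In this case $\mu\le\nu-40$, and Lemma \ref{count} gives
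\[
m_\mu(a)\le S_{\nu-39}\le M\delta^2n_\nu\le k_\nu(a).
\]
This proves \eqref{goal}.

Now let $k\ge100$. Choose $\nu\ge0$ and $0\le j<J$ with $4^jn_\nu\le k<4^{j+1}n_\nu$. For $a\in A_{\nu,j}$, we have $k_\nu(a)\le k\le m_\nu(a)/2$. By \eqref{goal}, the function $f^{(k)}$ vanishes at $a$ to order at least
\[
m_\nu(a)-k\ge\frac{m_\nu(a)}2\ge\frac{Mky_j}{8\delta}.
\]
If $f$ were a polynomial, its degree $d$ would be at least $100$, and the nonzero constant $f^{(d)}$ would have a zero. Hence $f\in\mathcal A$. Finally, Theorem \ref{Nodes}(1) gives
\[
N_k(f,r)\ge\frac1{64y_j}\cdot\frac{Mky_j}{8\delta}=\frac{Jk}{1024\,C\delta}.
\]
The theorem follows, because $J\ge\log(1/\delta)/(26\log2)$.
\end{proof}

\section{Proof of Theorem \ref{Nodes}}\label{sec3}

We remove from each lattice the points which lie too close to a coarser one. Define
\[
X_h:=\big\{x\in y_h\Z\cap[0,\tfrac1{32})\colon\dist(x,y_j\Z)\ge2^{h-j-2}y_j\text{ for all } h<j<J\big\}.
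\]
These sets are pairwise disjoint.

\begin{proof}[Proof of Theorem \ref{Nodes}]
The set $y_h\Z\cap[0,\frac1{32})$ has $1/(32y_h)$ elements. Let $j=h+s$ with $s\ge1$. Then $2^{-s-2}y_j=4\cdot16^{s-1}y_h$ is an integer multiple of $y_h$, and $\frac1{32}$ is an integer multiple of $y_j$. The proportion of elements removed because of $y_j\Z$ is therefore less than $2^{-s-1}$. Summing over $s$ proves (1).

For (2), we use the fact that for real $x$ and positive $d,y$,
\begin{equation}\label{lattice}
\sum_{\substack{x'\in y\Z\\|x-x'|\ge d}}\frac1{(x-x')^2}\le2\sum_{n=0}^\infty\frac1{(d+ny)^2}\le\frac2{d^2}+\frac2{dy}.
\end{equation}
Fix $x\in X_h$. The terms with $j=h$ contribute at most $\pi^2/3<4$. If $j=h+s$ with $s\ge1$, then \eqref{lattice} applies with $y=y_j$ and $d=2^{-s-2}y_j\le y$. These terms contribute at most
\[
4^sy_hy_j\cdot\frac4{d^2}=64\cdot2^{-s}.
\]
If $j=h-s$ with $s\ge1$, then $x\in y_h\Z$, so the definition of $X_j$ allows us to take $y=y_j$ and $d=2^{-s-2}y_h\ge y$. These terms contribute at most
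\[
4^{-s}y_hy_j\cdot\frac4{dy_j}=16\cdot2^{-s}.
\]
The total is at most $4+64+16=84$.
\end{proof}

\section{Proof of Theorem \ref{Products}}\label{sec4}

We begin with estimates for a single factor. For every node $b$,
\begin{equation}\label{identity}
1-|B_b(z)|^2=\frac{(1-r^2)(1-|z|^2)}{|1-\bar bz|^2}.
\end{equation}
If $\re(1-\bar bz)\ge\delta$, and in particular if $|z|\le1$, then
\begin{equation}\label{close}
\Big|\log\Big|\frac{E_b(z)}{B_b(z)}\Big|\Big|\le2e^{-1/\delta}\le\delta^2.
\end{equation}
Since $E_b(z)=(z-b)\int_0^{1/\delta^2}e^{-t(1-\bar bz)}\,dt$, we also have
\begin{equation}\label{crude}
\log|E_b(z)|\le2\delta^{-2}\qquad\text{for } |z|\le2.
\end{equation}
The distance between two nodes is at least half of their angular distance. Hence distinct nodes are at least $y_0/2$ apart, and nodes from stages which are incongruent modulo $40$ are at least $\frac1{16}$ apart.

\begin{lemma}\label{pair}
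Let $a$ and $b$ be distinct nodes. If $z\in D_a$, then $|z-a|\le2y(a)$ and
\[
\log\frac1{|B_b(z)|}\le\frac{8\delta y(a)}{|a-b|^2}.
\]
\end{lemma}

\begin{proof}
Put $w=B_a(z)$ and $v=B_a(b)$, so that $1-|w|\ge\delta/y(a)$. The first claim follows from $z-a=(1-r^2)w/(1+\bar aw)$. By \eqref{identity} and the inequality $|1-\bar ab|\ge|a-b|$, we have $1-|v|^2\le4\delta^2/|a-b|^2$. The invariance of the pseudohyperbolic distance now gives
\[
1-|B_b(z)|^2=\frac{(1-|v|^2)(1-|w|^2)}{|1-\bar vw|^2}\le\frac{2(1-|v|^2)}{1-|w|}\le\frac{8\delta y(a)}{|a-b|^2}.
\]
By \eqref{sizes}, the right side is at most $32\cdot2^{-10J}<\frac12$. It remains to use $-\frac12\log(1-t)\le t$ for $0\le t\le\frac12$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Products}]
By \eqref{close} and Lemma \ref{count}, replacing every $E_b$ by $B_b$ in \eqref{Omega} changes $\log|\Omega_\nu|$ on $\overline{\D}$ by at most $\delta^2S_{\nu+1}\le n_\nu$. This proves (1).

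The first two assertions of (2) follow from Lemma \ref{pair}. For the last, let $z\in\partial D_a$, where $a\in A_{\nu,h}$ corresponds to $x\in X_h$. We make the same replacement, at the cost $n_\nu\le Mk_\nu(a)$, and estimate the contributions of the Blaschke factors to $\log(1/|\Omega_\nu(z)|)$. The node $a$ contributes
\[
-m_\nu(a)\log\Big(1-\frac{\delta}{y(a)}\Big)\le4Mk_\nu(a).
\]
By Lemmas \ref{count} and \ref{pair}, the other nodes of $A_\nu$ contribute at most
\[
16M\sum_{b\in A_\nu\setminus\{a\}}\frac{k_\nu(b)y(a)y(b)}{|a-b|^2}\le64Mk_\nu(a)\sum_{j=0}^{J-1}\ \sum_{x'\in X_j\setminus\{x\}}4^{j-h}\frac{y_hy_j}{(x-x')^2},
\]
which is $O(Mk_\nu(a))$ by Theorem \ref{Nodes}(2). The remaining nodes in \eqref{Omega} come from earlier stages and lie at distance at least $\frac1{16}$ from $a$. They contribute $O(\delta S_\nu)=O(Mn_\nu)$. This proves (2).

For (3), consider a factor $E_b^{m_\lambda(b)}$ of $\Omega_\mu$, where $b\in A_\lambda$ and $\lambda\le\mu<\nu$. If $\lambda\equiv\nu\pmod{40}$, then $\lambda\le\nu-40$. By \eqref{crude}, all such factors together contribute at most $2\delta^{-2}S_{\nu-39}\le2Mn_\nu$ to $\log|\Omega_\mu(z)|$. Otherwise, the angular distance between $a$ and $b$ exceeds $\frac18$, and so
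\[
\re(1-\bar bz)\ge1-\cos\tfrac18-\tfrac1{500}>\tfrac1{200}.
\]
Now \eqref{identity} and \eqref{close} give $\log|E_b(z)|\le O(\delta)$. These factors contribute at most $O(\delta S_\nu)=O(Mn_\nu)$, and (3) follows.
\end{proof}

\section{Proofs of Theorems \ref{Thm2} and \ref{Thm3}}\label{sec5}

Write $\|g\|_s:=\max_{|z|=s}|g(z)|$, and let $I(s,u)$ be the mean of $u$ over the circle $|z|=s$. We pass to subharmonic limits, a method applied to successive derivatives by Bergweiler and Eremenko \cite{BE}. The facts we need are contained in \cite[Theorem 4.1.9]{Hormander}. Suppose that the subharmonic functions $u_j$ on $|z|<R$ are locally uniformly bounded above and do not tend to $-\infty$ locally uniformly. Then a subsequence converges in $L^1_{\mathrm{loc}}$ to a subharmonic function $u$, and along this subsequence
\begin{equation}\label{Hartogs}
\limsup_{j\to\infty}\ \max_{|z|=s}u_j(z)\le\max_{|z|=s}u(z)\qquad\text{for } 0<s<R.
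\end{equation}
Since circular means are continuous and nondecreasing in $s$, we also have $I(s,u_j)\to I(s,u)$.

The following lemma shows that near equality in Jensen's formula forces a function to behave like a monomial on an annulus, and hence to lose zeros under differentiation.

\begin{lemma}\label{rigid}
Let $0<r<\rho<R$, $K>0$, and $0<t<K(1-r/\rho)$. Let $\phi$ be continuous on $(0,R)$, with
\begin{equation}\label{tangent}
\phi(s)=K\log(s/r)+O\big((s-\rho)^2\big)\qquad\text{as } s\to\rho.
\end{equation}
Let $\lambda_j\to\infty$, and let $g_j$ be holomorphic in $|z|<R$, with $g_j(0)=1$ and
\[
\limsup_{j\to\infty}\lambda_j^{-1}\log\|g_j\|_s\le\phi(s)\qquad\text{for } 0<s<R.
\]
Suppose that $g_j$ has at least $(K-o(1))\lambda_j$ zeros in $|z|\le r$, and put $q_j=\lfloor t\lambda_j\rfloor$. Then, along a subsequence, $g_j^{(q_j)}$ has at most $(K-t+o(1))\lambda_j$ zeros in $|z|\le r$.
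\end{lemma}

\begin{proof}
After passing to a subsequence, $\lambda_j^{-1}\log|g_j|$ converges to a subharmonic function $u$, and $u(z)\le\phi(|z|)$ for $z\ne0$. For $r<s<\rho$, Jensen's formula gives
\[
I(s,u)\ge K\log(s/r),\qquad I(\rho,u)-I(s,u)\ge K\log(\rho/s).
\]
Since $I(\rho,u)\le\phi(\rho)=K\log(\rho/r)$, both are equalities. Thus $I(s,u)$ is linear in $\log s$, so $u$ is harmonic in $r<|z|<\rho$.

The harmonic function $U(z)=u(z)-K\log(|z|/r)$ has mean zero on each circle $|z|=s$ in this annulus. By \eqref{tangent}, it is bounded above there by $O((\rho-s)^2)$. Hence $I(s,|U|)=O((\rho-s)^2)$. For $n\ne0$, the $n$-th Fourier coefficient of $U$ has the form $\alpha_ns^n+\beta_ns^{-n}$, and such a function can vanish to second order at $\rho$ only if $\alpha_n=\beta_n=0$. Therefore $U=0$. By \eqref{Hartogs} and the convergence of the means,
\begin{equation}\label{monomial}
\|g_j\|_s=(s/r)^{K\lambda_j}e^{o(\lambda_j)}\qquad\text{for } r<s<\rho.
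\end{equation}

Write $g_j(z)=\sum_nb_{j,n}z^n$, and fix $r<s_-<s<s_+<\rho$. Cauchy's estimates on $|z|=s_\pm$ give, uniformly in $n$,
\[
|b_{j,n}|s^n\le(s/r)^{K\lambda_j}e^{o(\lambda_j)}(s/s_\pm)^{n-K\lambda_j}.
\]
For each $\varepsilon>0$, the terms with $|n-K\lambda_j|>\varepsilon\lambda_j$ therefore have a sum exponentially smaller than \eqref{monomial}. Taking the largest term, we find indices $d_j$ such that
\begin{equation}\label{central}
d_j=(K+o(1))\lambda_j,\qquad|b_{j,d_j}|=r^{-K\lambda_j}e^{o(\lambda_j)}.
\end{equation}

Now put $G_j=g_j^{(q_j)}/q_j!$ and $\theta=1-t/K$. For $r<s<\rho$, Cauchy's estimates yield
\[
\binom{d_j}{q_j}|b_{j,d_j}|(\theta s)^{d_j-q_j}\le\|G_j\|_{\theta s}\le\frac{\|g_j\|_s}{(s-\theta s)^{q_j}}.
\]
By \eqref{monomial}, \eqref{central}, and Stirling's formula, the two bounds agree up to a factor $e^{o(\lambda_j)}$. We obtain
\[
\lim_{j\to\infty}\lambda_j^{-1}\log\|G_j\|_{\theta s}=K\log\frac sr-t\log\frac{ts}K=:L(\theta s).
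\]
Note that $L(s)$ equals $(K-t)\log s$ plus a constant.

The functions $\lambda_j^{-1}\log|G_j|$ are locally uniformly bounded above, so a further subsequence converges to a subharmonic function $v$. In the annulus $\theta r<|z|<\theta\rho$, we have $v(z)\le L(|z|)$, and \eqref{Hartogs} shows that equality is attained. By the maximum principle, $v(z)=L(|z|)$ throughout this annulus. The hypothesis on $t$ means that $\theta\rho>r$, so we may choose $r<s_1<s_2<\theta\rho$. By Jensen's formula, the number of zeros of $G_j$ in $|z|\le r$ is at most
\[
\frac{I(s_2,\log|G_j|)-I(s_1,\log|G_j|)}{\log(s_2/s_1)}=(K-t+o(1))\lambda_j.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm2}]
Let $K=K(r)$, and suppose that $\kappa(r)\ge K$. For each $j\ge1$, there is a function $f_j(z)=\sum_na_{j,n}z^n$ in $\mathcal A$ such that
\begin{equation}\label{many}
N_n(f_j,r)\ge(K-1/j)n
\end{equation}
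for all large $n$. As in \cite{ER1}, we apply Jensen's formula at a dominant coefficient. The sequence $|a_{j,n}|(1+1/j)^{-n}$ tends to zero and is not eventually zero. Hence there is an index $k=k_j\ge j$ such that \eqref{many} holds for all $n\ge k$, while $a_{j,k}\ne0$ and $|a_{j,k+n}|\le(1+1/j)^n|a_{j,k}|$ for all $n\ge0$. For $(1+1/j)s<1$, the function $g_j=f_j^{(k)}/f_j^{(k)}(0)$ satisfies
\[
\|g_j\|_s\le\sum_{n=0}^\infty\binom{k+n}n(1+1/j)^ns^n=\big(1-(1+1/j)s\big)^{-k-1}.
\]
Take $\lambda_j=k_j$, $R=1$, $\phi(s)=-\log(1-s)$, and $\rho=K/(1+K)$. By \eqref{K}, we have $\phi(\rho)=K\log(\rho/r)$ and $\phi'(\rho)=K/\rho$, so \eqref{tangent} holds. For a fixed small $t>0$, Lemma \ref{rigid} gives $N_{k_j+q_j}(f_j,r)\le(K-t+o(1))k_j$ along a subsequence. This contradicts \eqref{many}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm3}]
Suppose not. Then there are integers $p_j\to\infty$ and transcendental entire functions $f_j$, of exponential type less than $\tau_j=(1/e+1/j)p_j$, all of whose derivatives have at least $p_j$ zeros in $\overline{\D}$. The sequence $|f_j^{(n)}(0)|\tau_j^{-n}$ tends to zero, so it attains a positive maximum at some $n=k_j$. The function
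\[
g_j(z)=f_j^{(k_j)}(ez)/f_j^{(k_j)}(0)
\]
satisfies $\|g_j\|_s\le\exp(e\tau_js)$. Moreover, $g_j$ and each of its derivatives have at least $p_j$ zeros in $|z|\le1/e$. This contradicts Lemma \ref{rigid} with $\lambda_j=p_j$, $\phi(s)=s$, $K=\rho=1$, $r=1/e$, $R=2$, and $t=\frac12$.
\end{proof}

\end{document}
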